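# A short proof of the decomposition of bounded smooth measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak and Rozkosz proved that a bounded signed measure is smooth for a quasi-regular Dirichlet form if and only if it is the sum of an integrable function and a bounded functional on the Dirichlet space. We prove this by one separation argument in Hilbert space, followed by a telescoping sum. The proof uses no measures of finite energy, no resolvent or other smoothing operator, and no Markov process.

## 1. The theorem and earlier proofs

Let $E$ be a metrizable Lusin space and $m$ a $\sigma$-finite Borel measure on $E$ with full support. Let $(\mathcal E,D)$ be a quasi-regular Dirichlet form on $L^2(m)$, not necessarily symmetric. Write $\tilde{\mathcal E}$ for its symmetric part and $\tilde{\mathcal E}_1=\tilde{\mathcal E}+(\cdot,\cdot)_{L^2(m)}$. Throughout, $H$ is either of the following Hilbert spaces:

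- $D$, with inner product $\tilde{\mathcal E}_1$;
- if the form is transient, the extended Dirichlet space $\mathcal F_e$, with inner product $\tilde{\mathcal E}$.

We denote the inner product of $H$ by $[\cdot,\cdot]$ and its norm by $\|\cdot\|$. Let $H_b$ be the set of bounded, Borel, quasi-continuous functions whose $m$-class lies in $H$. Let $\mathcal M_b$ be the space of finite signed Borel measures on $E$. We write $\nu\in H^*\cap\mathcal M_b$ if $\nu\in\mathcal M_b$ and, for some constant $c$,
$$
\Big|\int u\,d\nu\Big|\le c\,\|u\|\qquad(u\in H_b).
$$
For a regular form one may prefer to test only against continuous functions. Section 4 proves the theorem under that convention too.

**Theorem** (Klimsiak–Rozkosz [KR, Theorem 3.2 and Corollary 3.3]). *For $\mu\in\mathcal M_b$, the following are equivalent.*

*(i) $|\mu|$ is smooth.*

*(ii) $\mu=f\cdot m+\nu$ for some $f\in L^1(m)$ and $\nu\in H^*\cap\mathcal M_b$.*

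### Earlier work

For $W_0^{1,p}$ the decomposition is due to Boccardo, Gallouët and Orsina [BGO], following related results of Baras and Pierre [BP] and Gallouët and Morel [GM]. The classical case of (ii)⇒(i) goes back to Grun-Rehomme [G]. For the Laplacian, Brezis, Marcus and Ponce [BMP, Theorem 3] obtained a sharper decomposition, with a continuous potential and norm bounds. There are later versions for Orlicz-type spaces [C, CN] and for nonlocal parabolic operators [KR2]. For quasi-regular Dirichlet forms, I know of no proof in the literature simpler than that of [KR].

The established proof of (i)⇒(ii) has two main steps.

1. Split $\mu^\pm$ into series of measures of finite energy. This is a separate theorem, of the type proved by Feyel and de La Pradelle [FP] and Dal Maso [DM]. In [KR] it is obtained by transferring the $0$-order version of [FOT, Theorem 2.2.4] from a regular form.
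2. Approximate each piece by a function, using a smoothing operator that does not increase mass and converges in the dual norm. In [BGO] this is convolution. In [KR] it is constructed from the associated Markov process and the Revuz correspondence, and convergence comes from resolvent estimates and the Banach–Saks theorem.

One then sums the approximations and the errors.

### What is new

The contribution of this note is the proof in Section 3, which needs neither step. We add an $L^2$ term to the norm of $H$, so that the whole signed measure $\mu$ becomes a bounded functional. The inequality
$$
\int u\,d\mu\le|\mu|(E)\,\|u\|_{L^\infty(m)}
$$
then says that $\mu$ cannot be separated from the functions of $L^1$ norm at most $|\mu|(E)$, so it can be approximated by them. By the Riesz theorem, the error is a small element of $H^*$ plus a small measure. We repeat the argument on that measure.

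The auxiliary $L^2$ space is suggested by von Neumann's proof of the Radon–Nikodym theorem, and is familiar from perturbations of forms by measures [FOT, §6.1]. The iteration is the one in the usual proof of the open mapping theorem.

## 2. Background

A *nest* is an increasing sequence of closed sets $F_k$ such that the elements of $D$ vanishing $m$-a.e. outside some $F_k$ are dense in $D$. A set is *exceptional* if it is disjoint from $\bigcup_kF_k$ for some nest. "Quasi-everywhere" (q.e.) means outside an exceptional set. A real function is *quasi-continuous* if its restriction to each set of some nest is continuous.

Exceptional sets are $m$-null, and countable unions of them are exceptional. Countably many quasi-continuous functions admit a common nest [MR, Chapter III].

A positive measure is *smooth* if it charges no exceptional Borel set and is finite on each set of some nest of compact sets. Quasi-regularity provides a nest of compact sets. Hence a finite positive measure is smooth exactly when it charges no exceptional Borel set.

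We use two basic facts.

**(F1)** $H$ is a Hilbert space on which normal contractions operate. In particular, $u\in H$ implies $|u|\in H$ and $\||u|\|\le\|u\|$. The space $D$ embeds continuously in $L^2(m)$. In the transient case, $\mathcal F_e$ embeds continuously in $L^1(g\cdot m)$ for some $g>0$. See [FOT, §§1.4–1.5].

**(F2)** Every $u\in H$ has a quasi-continuous $m$-version, unique q.e.

Fact (F2) is already needed to formulate the theorem. For $D$ it is [MR, Proposition IV.3.3]. Its extension to $\mathcal F_e$ is standard, and the appendix gives a direct proof for completeness.

We always represent elements of $H$ by Borel quasi-continuous versions. The two facts have the following familiar consequences.

**(a)** *If $u,w$ are quasi-continuous and $u\le w$ $m$-a.e., then $u\le w$ q.e.*

Indeed, $(u-w)^+$ is a quasi-continuous version of $0$.

**(b)** *If $u_n\to u$ in $H$, then a subsequence converges to $u$ q.e.*

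Pass to a subsequence with $\sum_n\|u_n-u\|<\infty$. By (F1), the series $\sum_n|u_n-u|$ converges in $H$ to some $w$, which dominates the partial sums $m$-a.e. By (a), it dominates them q.e. Since $w$ is finite, $u_n\to u$ q.e.

## 3. Proof of the theorem

### (i)⇒(ii)

Fix a strictly positive Borel function $\rho\in L^1(m)$. Let $\lambda$ be the probability measure proportional to $|\mu|+\rho\cdot m$. It charges no exceptional set, so elements of $H$ are well defined $\lambda$-a.e. Put
$$
V=\Big\{u\in H:\int u^2\,d\lambda<\infty\Big\},\qquad
(u,v)_V=[u,v]+\int uv\,d\lambda .
$$
A Cauchy sequence in $V$ has a limit in $H$ and a limit in $L^2(\lambda)$, and these agree $\lambda$-a.e. by (b). Thus $V$ is a Hilbert space. It contains every element of $H_b$.

**Lemma.** *For every $h\in L^2(\lambda)$ and $\delta>0$ there are $f\in L^1(m)$ and $v\in V$ such that $\|f\|_{L^1(m)}\le\|h\|_{L^1(\lambda)}$, $\|v\|_V\le\delta$, and*
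$$
\int uh\,d\lambda=\int uf\,dm+[u,v]+\int uv\,d\lambda\qquad(u\in V).
$$

*Proof.* We may assume that $a=\|h\|_{L^1(\lambda)}$ is positive. Let $C$ be the convex set of Borel functions $f$ such that $f/\rho$ is bounded and $\|f\|_{L^1(m)}\le a$. By the Cauchy–Schwarz inequality, the functionals
$$
\ell(u)=\int uh\,d\lambda,\qquad \ell_f(u)=\int uf\,dm\quad(f\in C)
$$
are bounded on $V$. For every $u\in V$,
$$
\ell(u)\le a\,\|u\|_{L^\infty(m)}=\sup_{f\in C}\ell_f(u), \tag{1}
$$
where the value $+\infty$ is allowed. The inequality holds because $|u|\le\|u\|_{L^\infty(m)}$ q.e. by (a), and hence $\lambda$-a.e. For the equality, take $f$ to be $\operatorname{sgn}(u)\,\rho\,\mathbf 1_{\{|u|>t\}}$, normalized to have $L^1$ norm $a$, and let $t\uparrow\|u\|_{L^\infty(m)}$.

By (1), no $u\in V$ strictly separates $\ell$ from the convex set $\{\ell_f:f\in C\}$. Since $V$ is a Hilbert space, $\ell$ lies in the norm closure of this set. Choose $f\in C$ with $\|\ell-\ell_f\|_{V^*}\le\delta$, and let $v$ be the Riesz representative of $\ell-\ell_f$. ∎

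Fix $\varepsilon>0$ and let $v_0=d\mu/d\lambda$, a bounded function. For $n=1,2,\dots$, apply the lemma with $h=v_{n-1}$ and $\delta=2^{-n}\varepsilon$. This gives $f_n\in L^1(m)$ and $v_n\in V$ with
$$
\int uv_{n-1}\,d\lambda-\int uv_n\,d\lambda=\int uf_n\,dm+[u,v_n]\qquad(u\in V) \tag{2}
$$
and
$$
\|f_{n+1}\|_{L^1(m)}\le\|v_n\|_{L^1(\lambda)}\le\|v_n\|_V\le2^{-n}\varepsilon .
$$
Hence $f=\sum_{n\ge1}f_n$ converges in $L^1(m)$ and $v=\sum_{n\ge1}v_n$ converges in $H$. For $u\in H_b$, sum (2) over $n$. The left side telescopes, and we get
$$
\int u\,d\mu=\int uf\,dm+[u,v]\qquad(u\in H_b). \tag{3}
$$
Therefore $\nu=\mu-f\cdot m$ belongs to $H^*\cap\mathcal M_b$.

### (ii)⇒(i)

Let $N$ be an exceptional Borel set. Then $\mathbf 1_N$ vanishes on a nest, so $\mathbf 1_N\in H_b$ and $\|\mathbf 1_N\|=0$. Hence $\nu(N)=0$. Since $m(N)=0$, also $\mu(N)=0$. The same holds for every Borel subset of $N$, so $|\mu|(N)=0$. ∎

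## 4. Continuous test functions

Suppose that the form is regular, on a locally compact separable metric space, and put $\mathcal C=D\cap C_c(E)$. One may then take $\nu\in H^*$ to mean only that $|\int u\,d\nu|\le c\|u\|$ for $u\in\mathcal C$. The implication (i)⇒(ii) is unaffected, because $\mathcal C\subset H_b$.

The converse, for both choices of $H$, follows from the next statement. It is what [KR, Proposition 3.1] proves after passing to a regular representation. We use the same classical cut-off idea, but weak convergence makes it unnecessary to introduce the part of the form on an open set or to compare capacities.

**Proposition.** *Let the form be regular and let $\nu\in\mathcal M_b$ satisfy $|\int u\,d\nu|\le c\|u\|_D$ for all $u\in\mathcal C$. Then $|\nu|$ is smooth.*

*Proof.* For a regular form, the exceptional sets are the sets of capacity zero [CF, §1.3]. The capacity of a compact set $K$ is $\inf\{\|u\|_D^2:u\in\mathcal C,\ u\ge1\text{ on }K\}$ [FOT, Lemma 2.2.7].

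Let $K$ be compact and exceptional, and let $U\supset K$ be open. Choose $u_n\in\mathcal C$ with $u_n\ge1$ on $K$ and $\|u_n\|_D\to0$. Choose also $\psi\in\mathcal C$ with $\mathbf 1_K\le\psi\le\mathbf 1_U$. For example, take $\psi=(3\eta-1)^+\wedge1$, where $\eta\in\mathcal C$ is uniformly within $1/3$ of a compactly supported Urysohn function for $K\subset U$.

The functions $w_n=|u_n|\wedge\psi\in\mathcal C$ are bounded in $D$ by (F1), and tend to $0$ in $L^2(m)$. They therefore tend to $0$ weakly in $D$, so $\int w_n\,d\nu\to0$. Since $\mathbf 1_K\le w_n\le\mathbf 1_U$,
$$
|\nu(K)|\le\Big|\int w_n\,d\nu\Big|+|\nu|(U\setminus K).
$$
Letting $n\to\infty$ and using outer regularity gives $\nu(K)=0$. By inner regularity, $\nu$ vanishes on all exceptional Borel sets, and hence so does $|\nu|$. ∎

## 5. Complements

These remarks are not needed for the theorem.

**Bounds.** Since $\|f_1\|_{L^1(m)}\le|\mu|(E)$, the proof gives (3) with
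$$
\|f\|_{L^1(m)}\le|\mu|(E)+\varepsilon,\qquad\|v\|\le\varepsilon .
$$
When $H=D$, the Lax–Milgram theorem lets us write $[u,v]=\mathcal E(v',u)+(v',u)_{L^2(m)}$ for some $v'\in D$. This is the formulation in [KR, Corollary 3.4].

**Positivity.** If $\mu\ge0$, one can take $f\ge0$, as observed in [KR]. This also follows from (3), which gives
$$
\int u\,d\mu\le\int u^+\,d\mu\le\int u^+f^+\,dm+\varepsilon\|u\|\qquad(u\in H_b).
$$
By the Hahn–Banach theorem, $(u,u)\mapsto\int u\,d\mu$ extends to a linear functional on $L^1(f^+\cdot m)\times H$ dominated by $(\phi,w)\mapsto\int\phi^+f^+\,dm+\varepsilon\|w\|$. The extension has the form $\int\phi\,\theta f^+\,dm+[w,v']$, with $0\le\theta\le1$ and $\|v'\|\le\varepsilon$. Thus (3) holds with $\theta f^+$ and $v'$ in place of $f$ and $v$.

**Other spaces.** The proof of (i)⇒(ii) works for any reflexive Banach space $H$ of functions with quasi-continuous versions satisfying (a) and (b). In that case $V$ is a closed subspace of $H\oplus_2L^2(\lambda)$. It is therefore reflexive, and the separation argument is unchanged. By the Hahn–Banach theorem, a functional of norm at most $\delta$ on $V$ has the form $T(u)+\int uv\,d\lambda$, with $\|T\|_{H^*}\le\delta$ and $\|v\|_{L^2(\lambda)}\le\delta$. This is all the iteration needs. Taking $H=W_0^{1,p}$, $1<p<\infty$, recovers the decomposition of [BGO].

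## Appendix. Quasi-continuous versions in $\mathcal F_e$

We deduce (F2) for $H=\mathcal F_e$ from (F2) for $D$. Uniqueness is immediate, since the difference of two versions is a version of $0\in D$. For existence, recall that $D$ is dense in $\mathcal F_e$ and that $D=\mathcal F_e\cap L^2(m)$ [FOT, §1.5].

Write $u\in\mathcal F_e$ as $\sum_{n\ge0}u_n$, with $u_n\in D$ and $\|u_n\|\le4^{-n}$ for $n\ge1$. By (F1), this series and the series $w_k=\sum_{n\ge k}2^n|u_n|$ converge in $\mathcal F_e$ and $m$-a.e. Moreover, $w_k\to0$ in both senses. Take a common nest $(F_k)$ for the $u_n$, and define increasing closed sets
$$
F_k'=\{x\in F_k:\ |u_n(x)|\le2^{-n}\text{ for all }n\ge k\}.
$$
The series $\sum_n u_n$ converges uniformly on each $F_k'$, so it suffices to show that $(F'_k)$ is a nest.

The functions $\phi\in D$ with $0\le\phi\le1$ that vanish a.e. outside some $F_j$ span a dense subspace of $D$. For such $\phi$ and $k\ge j$, the function $(\phi-w_k)^+$ lies in $\mathcal F_e\cap L^2(m)=D$ and vanishes a.e. outside $F_k'$. These functions are bounded in $D$ and converge to $\phi$ in $L^2(m)$, hence weakly in $D$. Thus the subspace of functions vanishing a.e. outside some $F'_k$ is weakly dense in $D$, and therefore dense. ∎

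## References

[BP] P. Baras and M. Pierre, *Singularités éliminables pour des équations semi-linéaires*, Ann. Inst. Fourier 34 (1984), 185–206.

[BGO] L. Boccardo, T. Gallouët and L. Orsina, *Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data*, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996), 539–551.

[BMP] H. Brezis, M. Marcus and A. C. Ponce, *Nonlinear elliptic equations with measures revisited*, in Ann. of Math. Stud. 163, Princeton University Press, 2007; arXiv:1312.6495.

[CF] Z.-Q. Chen and M. Fukushima, *Symmetric Markov Processes, Time Change, and Boundary Theory*, Princeton University Press, 2012.

[C] I. Chlebicka, *Measure data elliptic problems with generalized Orlicz growth*, arXiv:2008.02495.

[CN] I. Chlebicka and P. Nayar, *Essentially fully anisotropic Orlicz functions and uniqueness to measure data problem*, arXiv:2008.02227.

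[DM] G. Dal Maso, *On the integral representation of certain local functionals*, Ricerche Mat. 32 (1983), 85–113.

[FP] D. Feyel and A. de La Pradelle, *Topologies fines et compactifications associées à certains espaces de Dirichlet*, Ann. Inst. Fourier 27 (1977), 121–146.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[GM] T. Gallouët and J.-M. Morel, *Resolution of a semilinear equation in $L^1$*, Proc. Roy. Soc. Edinburgh Sect. A 96 (1984), 275–288.

[G] M. Grun-Rehomme, *Caractérisation du sous-différentiel d'intégrandes convexes dans les espaces de Sobolev*, J. Math. Pures Appl. 56 (1977), 149–156.

[KR] T. Klimsiak and A. Rozkosz, *On the structure of bounded smooth measures associated with a quasi-regular Dirichlet form*, Bull. Pol. Acad. Sci. Math. 65 (2017); arXiv:1410.4927.

[KR2] T. Klimsiak and A. Rozkosz, *Smooth measures and capacities associated with nonlocal parabolic operators*, arXiv:1808.10211.

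[MR] Z.-M. Ma and M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.
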